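\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\cc}{\mathfrak c}
\newcommand{\dd}{\mathfrak d}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\U}{\mathcal U}
\newcommand{\X}{\mathcal X}
\newcommand{\non}{\operatorname{non}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\bv}[1]{[\![#1]\!]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Models with and without magic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(\star)$ say that every set of reals of cardinality $\cc$ can be mapped
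continuously onto $[0,1]$. We characterize $(\star)$ in all models obtained
from CH by a countable support iteration, of length $\omega_2$, of proper
analytic tree forcings. It holds exactly when $\dd<\cc$ and, for every atomless
Maharam submeasure, fewer than $\cc$ null sets cover the Cantor set.

We also prove in ZFC that $\non(\M)\le\dd$ implies the existence of a magic
set. In those of the above models in which $\non(\N)=\omega_1$, this inequality
is necessary as well. In particular, the iterated random model has no magic
set, although $(\star)$ fails there.
\end{abstract}

\section{Introduction}

The purpose of this paper is to determine which countable support models
satisfy the following statement.
\begin{description}
\item[$(\star)$] If $X\subseteq\R$ and $|X|=\cc$, then $f[X]=[0,1]$ for some
continuous $f\colon\R\to\R$.
\end{description}
By a \emph{tree model} we mean an extension of a model of CH by a countable
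support iteration, of length $\omega_2$, of proper analytic tree forcings. (The
definitions are in Section~2.) The iterands may vary from step to step in an
arbitrary way. Cohen, random, Sacks, Silver, Miller, Laver and Mathias forcing
all have this form, and so do the usual proper forcings of trees with norms. For
an atomless Maharam submeasure $\nu$ on $2^\omega$, let $\cov(\nu)$ be the least
number of $\nu$-null sets covering $2^\omega$.

\begin{theorem}\label{main}
In every tree model the following are equivalent.
\begin{enumerate}
\item[(a)] $(\star)$ holds.
\item[(b)] $\dd<\cc$, and $\cov(\nu)<\cc$ for every atomless Maharam
submeasure $\nu$.
\end{enumerate}
Moreover, in a tree model with $\dd<\cc$, every $X\subseteq2^\omega$ of
cardinality $\cc$ either is mapped onto $2^\omega$ by a continuous
$f\colon2^\omega\to2^\omega$, or contains a $\cc$-Sierpi\'nski set for some
atomless Maharam submeasure.
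\end{theorem}

Here a $\cc$-Sierpi\'nski set is a set of cardinality $\cc$ that meets each
null set in fewer than $\cc$ points. The implication from (a) to (b) is a
classical diagonalization. The theorem says that in tree models there is no
other obstruction to $(\star)$.

Call a Maharam submeasure \emph{exotic} if there is no positive Borel set on
which it has the same null sets as a finite measure. Exotic submeasures exist by
Talagrand's solution of Maharam's problem \cite{Ta}. They can be ignored as soon
as one of the two uniformity numbers is small.

\begin{corollary}\label{cichon}
In a tree model with $\min\{\non(\M),\non(\N)\}=\omega_1$, the statement
$(\star)$ is equivalent to $\max\{\dd,\cov(\N)\}<\cc$.
\end{corollary}

The consistency of $(\star)$ is due to Miller \cite{Mi}, who proved it in the
Sacks model. Ciesielski and Pawlikowski \cite{CP} later derived it from their
axiom CPA. Corazza \cite{Co} extended Miller's argument to a class of iterations
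that includes infinitely equal forcing. Ciesielski and Shelah \cite{CS}, by a
detailed analysis of one forcing with norms, obtained $(\star)$ together with
\begin{description}
\item[$(\star\star)$] $\non(\M)=\cc$.
\end{description}
These consistency results follow from Corollary~\ref{cichon} and known values of
cardinal invariants. Indeed, $(\star)$ holds in every tree model with
$\cof(\M)<\cc$, which covers Sacks, Silver and infinitely equal forcing. It also
holds in the $\mathbb{PT}_{f,g}$ model of \cite{BJS}, in which
$\dd=\cov(\N)=\non(\N)=\omega_1<\non(\M)$. For recent work on sets of size
$\cc$ in individual models see \cite{Go,HSZ}.

The motivation of \cite{CS} came from magic sets. A set $M\subseteq\R$ is
\emph{magic} if $g[M]\subseteq f[M]$ implies $f=g$ for all continuous nowhere
constant $f,g\colon\R\to\R$. It is a \emph{set of range uniqueness} if the same
conclusion follows from $g[M]=f[M]$. Berarducci and Dikranjan \cite{BD}
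constructed a magic set under CH, and fragments of Martin's axiom are known to
suffice; see \cite{BC,HLS}. Burke and Ciesielski
\cite[Thm.~5.6(5), Cor.~5.15]{BC} showed that a set of range uniqueness is
nonmeager and cannot be mapped onto $[0,1]$ by a continuous $f\colon\R\to\R$.
Hence $(\star)$ and $(\star\star)$ together rule out magic sets. Our second
result goes in the opposite direction and uses no forcing.

\begin{theorem}\label{zfc}
Each of the following implies that there is a magic set:
\begin{enumerate}
\item[(i)] $\non(\M)\le\dd$;
\item[(ii)] $\cov(\nu)=\cc$ for some exotic Maharam submeasure $\nu$.
\end{enumerate}
\end{theorem}

So the condition $(\star\star)$ of Ciesielski and Shelah could not have been
avoided.

\begin{corollary}
If $\cc\le\omega_2$ and there is no magic set, then $\dd=\omega_1$ and
$\non(\M)=\cc=\omega_2$.\qed
\end{corollary}

In tree models Theorem~\ref{zfc} has a converse, and the necessary condition of
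Burke and Ciesielski turns out to be sufficient for existence.

\begin{theorem}\label{magic}
In a tree model with $\min\{\cov(\N),\non(\N)\}=\omega_1$ the following are
equivalent.
\begin{enumerate}
\item[(a)] There is a magic set.
\item[(b)] There is a set of range uniqueness.
\item[(c)] Some nonmeager $X\subseteq\R$ is not mapped onto $[0,1]$ by any
continuous $f\colon\R\to\R$.
\item[(d)] One of the conditions (i), (ii) of Theorem~\ref{zfc} holds.
\end{enumerate}
If $\non(\N)=\omega_1$, they are all equivalent to $\non(\M)\le\dd$.
\end{theorem}

The countable support iteration of random forcing gives
$\dd=\non(\N)=\omega_1$ and $\cov(\N)=\non(\M)=\omega_2$
\cite[Sec.~6.3]{BJ}. So $(\star)$, unlike $(\star\star)$, is not needed to
destroy all magic sets.

\begin{corollary}
In the countable support random model $(\star)$ fails, but every nonmeager set
of reals can be mapped continuously onto $[0,1]$, and there is no set of range
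uniqueness.\qed
\end{corollary}

Condition (ii) cannot be left out of Theorem~\ref{magic}. If we iterate the
algebra of an exotic submeasure $\nu$ instead of the measure algebra, we get
$\dd=\omega_1<\cov(\nu)=\non(\M)=\cc$, and there is a magic set. For magic sets
one configuration of Cicho\'n's diagram is left open: we do not know whether (c)
implies (a) in tree models with $\dd=\omega_1$ and
$\cov(\N)=\non(\N)=\omega_2$.

The reflection argument of Section~3 is Miller's, in the form given in
\cite{CS}. What is new is Proposition~\ref{dich}, a dichotomy for names of reals
that assumes no norms and no fusion orderings on the iterands. Its splitting
step is modeled on the open graph dichotomy for analytic sets (see \cite{Fe}),
and the submeasure is supplied by a theorem of Todorcevic \cite{To}. The aim of
treating all definable iterands at once follows Zapletal \cite{Za}, although we
do not use his results.

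\section{Preliminaries}

We use the notation of \cite{BJ}, except that $q\le p$ means that $q$ is
stronger than $p$. ``Bounding'' means $\omega^\omega$-bounding. Borel sets and
continuous functions are identified with their codes, and conditions with the
corresponding elements of the Boolean completion.

A \emph{tree forcing} is a nonempty family $Q$ of nonempty subtrees of
$\omega^{<\omega}$ without maximal nodes, ordered by inclusion, such that
\[
T^t=\{s\in T\colon s\subseteq t\text{ or }t\subseteq s\}\in Q
\quad\text{whenever } t\in T\in Q.
\]
It is \emph{analytic} if it is an analytic subset of the compact space
$\mathcal P(\omega^{<\omega})$. In iterations we adjoin $\omega^{<\omega}$ as the
trivial condition.

Let $V[G]$ be a tree model, with intermediate models $V[G_\alpha]$. We say that
something holds \emph{for almost all $\alpha$} if it holds for all $\alpha$ of
cofinality $\omega_1$ in some closed unbounded subset of $\omega_2$. The
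following facts are standard; see \cite[Ch.~III]{Sh}, \cite[Sec.~1.5]{BJ} and,
for (I3), the argument in \cite[Sec.~3]{CS}.
\begin{description}
\item[(I1)] The iteration is proper and $\omega_2$-cc. CH holds in $V[G_\alpha]$
for $\alpha<\omega_2$, and $\cc\le\omega_2$ in $V[G]$.
\item[(I2)] If $\alpha\le\omega_2$ has uncountable cofinality, every real of
$V[G_\alpha]$ belongs to an earlier model.
\item[(I3)] If $F\in V[G]$ is a function from a set of reals to the reals, then
$F\rs V[G_\alpha]\in V[G_\alpha]$ for almost all $\alpha$.
\item[(I4)] $V[G]$ is a tree model over $V[G_\alpha]$ for each $\alpha<\omega_2$.
\end{description}

A \emph{bounding iteration} is a countable support iteration, of any length, of
proper bounding analytic tree forcings. It is proper and bounding
\cite[Sec.~6.3]{BJ}.

\begin{lemma}\label{tail}
If $\dd=\omega_1$ in a tree model $V[G]$, then for all large $\alpha<\omega_2$
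the model $V[G]$ is an extension of $V[G_\alpha]$ by a bounding iteration of
length $\omega_2$.
\end{lemma}

\begin{proof}
For large $\alpha$ the functions in $V[G_\alpha]$ are dominating in $V[G]$, and
some $p$ in the generic filter of the iteration from (I4) forces this. Replace
the $\beta$th iterand $Q_\beta$ by $\{T\in Q_\beta\colon T\subseteq p(\beta)\}$.
These are proper analytic tree forcings, and by the choice of $p$ none of them
adds an unbounded real.
\end{proof}

By strengthening $p$ we can also arrange that a given statement true in $V[G]$
is forced by the trivial condition. We will use one more property of bounding
extensions.
\begin{description}
\item[(C)] Let $B$ be a Borel set coded in $W$. In a bounding extension of $W$,
every point of $B$ lies in a compact subset of $B$ coded in $W$.
\end{description}
To see this, write $B$ as a continuous image of a closed subset of
$\omega^\omega$, and bound a preimage of the point.

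A \emph{Maharam submeasure} is a monotone subadditive function $\nu$ from the
Borel subsets of $2^\omega$ to $[0,\infty)$ such that $\nu(2^\omega)>0$ and
$\nu(B_n)\to0$ whenever $B_n\downarrow\emptyset$. It is \emph{atomless} if it
vanishes on points. As with measures, $\nu$ is countably subadditive and
continuous along monotone sequences, and every disjoint family of positive Borel
sets is countable. For each Borel $B$ and $\varepsilon>0$ there are a compact
$K\subseteq B$ and an open $U\supseteq B$ with
$\nu(U\setminus K)<\varepsilon$. The algebra of Borel sets modulo null sets is
ccc and bounding. It is equivalent to the Borel tree forcing consisting of the
$T\subseteq2^{<\omega}$ such that each $T^t$ has a positive set of branches.

By regularity, $\nu$ is coded by its restriction to the clopen sets. The
possible codes are exactly the nonzero \emph{exhaustive} submeasures on the
clopen algebra, that is, those that tend to $0$ along every disjoint sequence.
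(Pass to the metric completion; see \cite[\S393]{Fr}.) This is a $\Pi^1_1$
condition. So a code from an inner model defines a Maharam submeasure in every
extension, and by regularity the old Borel sets keep their values. A real is
\emph{$\nu$-generic over $W$} if it avoids all $\nu$-null Borel sets coded in
$W$. We use the same term for measures on other Polish spaces.

We need two theorems on submeasures.
\begin{description}
\item[(KR)] (Kalton and Roberts \cite{KR}.) If a Maharam submeasure $\nu$ does
not have the same null sets as a finite Borel measure, then for some
$\varepsilon>0$ there are arbitrarily large finite disjoint families of Borel
sets of submeasure at least $\varepsilon$.
\item[(T)] (Todorcevic \cite{To}.) A weakly distributive complete Boolean
algebra with the $\sigma$-finite chain condition carries a strictly positive
continuous submeasure. This applies in particular if the algebra is
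$\sigma$-linked.
\end{description}

Part (3) of the next lemma is a version of an observation of Christensen
\cite{Ch}.

\begin{lemma}\label{sub}
Let $\nu$ be a Maharam submeasure.
\begin{enumerate}
\item[(1)] There is a Borel set $A$ such that $\nu$ has the same null sets as a
finite measure on $A$, and is zero or exotic on the complement of $A$.
\item[(2)] If $\nu$ is atomless, then $\cov(\nu)\le\non(\M)$.
\item[(3)] If $\nu$ is exotic, then it is atomless and $\cov(\nu)\le\non(\N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a maximal disjoint family of positive sets on which $\nu$ has the null
sets of a measure. It is countable; let $A$ be its union.

(2) By compactness there are $m_n$ such that every cylinder of length $m_n$ has
submeasure less than $2^{-n}$. For $y\in\prod_n2^{m_n}$ the set
$Z_y=\{x\colon\exists^\infty n\ x\rs m_n=y(n)\}$ is null. Each $x$ belongs to
$Z_y$ for comeager many $y$. So any nonmeager set of $y$'s gives a cover.

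(3) On an atom $\nu$ has the null sets of a point mass, so $\nu$ is atomless. By
ccc it is enough to find, in a given positive set $B$, a positive subset covered
by $\non(\N)$ null sets. By (KR) there are $\varepsilon>0$ and, for each $n$,
disjoint Borel sets $A_{n,j}\subseteq B$, $j<2^n$, of submeasure at least
$\varepsilon$. Give $\Omega=\prod_n\{j\colon j<2^n\}$ the product of the uniform
measures, and put $A_t=\limsup_nA_{n,t(n)}$ for $t\in\Omega$. Then
$\nu(A_t)\ge\varepsilon$, while $\{t\colon x\in A_t\}$ is null for each $x$.

The Borel sets modulo null sets form a separable metric space under
$\nu(C\triangle D)$. The map $\langle t_i\rangle\mapsto\bigcup_iA_{t_i}$ from
$\Omega^\omega$ to this space is an iterated pointwise limit of continuous maps,
so it is Borel. It is invariant under permutations. By the Hewitt--Savage law it
is almost surely equal to one positive set $A\subseteq B$. Take a nonnull set of
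$\non(\N)$ sequences $\langle t_i\rangle$ at which this value is attained. The
corresponding null sets $A\setminus\bigcup_iA_{t_i}$ cover $A$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We first recall why (a) implies (b) in ZFC. If $\dd=\cc$, let
$Z=\R\setminus\Q$, and call a closed subset of $\R$ small if it misses $\Q$. If
$\cov(\nu)=\cc$, let $Z\subseteq\R$ be a copy of $2^\omega$, and call a closed
set small if its trace on $Z$ is $\nu$-null. In either case the points of $Z$
are small, all but countably many fibers of a continuous function are small, and
fewer than $\cc$ small sets do not cover $Z$. List the continuous functions as
$f_\alpha$, $\alpha<\cc$. Choose distinct points
$x_\alpha\in Z\setminus\bigcup_{\beta<\alpha}f_\beta^{-1}(y_\beta)$ and points
$y_\alpha\in[0,1]\setminus\{f_\alpha(x_\beta)\colon\beta\le\alpha\}$ such that
$f_\alpha^{-1}(y_\alpha)$ is small. Then $\{x_\alpha\colon\alpha<\cc\}$ refutes
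$(\star)$.

The converse rests on the following dichotomy, which will be proved in
Section~4.

\begin{proposition}\label{dich}
Let $\PP$ be a bounding iteration, $p\in\PP$, and $\dot x$ a name for an element
of $2^\omega$. Then at least one of the following holds in the ground model $V$.
\begin{enumerate}
\item[(A)] There is a continuous $f\colon2^\omega\to2^\omega$ such that for each
$y\in2^\omega$ some $q\le p$ forces $f(\dot x)=y$.
\item[(B)] There are $q\le p$ and a Maharam submeasure $\nu$ such that $q$
forces that $\dot x$ is $\nu$-generic over $V$.
\end{enumerate}
\end{proposition}

The submeasure in (B) may have atoms. This accounts for the reals of $V$.

\begin{lemma}\label{reflect}
Let $V[G]$ be a tree model with $\dd=\omega_1$. Suppose that no continuous
$f\colon2^\omega\to2^\omega$ maps $X\subseteq2^\omega$ onto $2^\omega$. Then for
almost all $\alpha$, every $x\in X$ is $\nu$-generic over $V[G_\alpha]$ for some
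Maharam submeasure $\nu\in V[G_\alpha]$.
\end{lemma}

\begin{proof}
For each continuous $f$ pick $F(f)\in2^\omega\setminus f[X]$. Let $\alpha$ be as
in (I3) and Lemma~\ref{tail}, and put $W=V[G_\alpha]$. Let $x\in X$, and let
$\dot x\in W$ be a name for $x$. Consider the conditions that either force
$f(\dot x)=F(f)$ for some continuous $f\in W$, or force that $\dot x$ is generic
over $W$ for some Maharam submeasure from $W$. This set belongs to $W$, and it is
dense by Proposition~\ref{dich}. The generic filter contains no condition of the
first kind, since $x\in X$. So it contains one of the second kind.
\end{proof}

Now assume $\dd<\cc$ in $V[G]$, so that $\dd=\omega_1$ and $\cc=\omega_2$. Let
$X$ be as in Lemma~\ref{reflect}, with $|X|=\omega_2$. For almost all $\alpha$
choose $x_\alpha\in X\setminus V[G_\alpha]$ and $\nu_\alpha\in V[G_\alpha]$ such
that $x_\alpha$ is $\nu_\alpha$-generic over $V[G_\alpha]$. By (I2), the pressing
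down lemma and CH in the intermediate models, $\nu_\alpha$ is the same
submeasure $\nu$ for all $\alpha$ in a stationary set $S$.

The set $Y=\{x_\alpha\colon\alpha\in S\}$ has cardinality $\cc$. It meets each
$\nu$-null Borel set in fewer than $\cc$ points, because that set is coded in an
intermediate model. The set $A$ of atoms of $\nu$ is countable, so its complement
contains $\cc$ points of $Y$ and is positive. Hence
$\nu'(B)=\nu(B\setminus A)$ is an atomless Maharam submeasure, and $Y$ is a
$\cc$-Sierpi\'nski set for $\nu'$. This proves the last assertion of
Theorem~\ref{main}. Since $\cc$ is regular, it also shows that $\cov(\nu')=\cc$.

So under (b) every subset of $2^\omega$ of cardinality $\cc$ is mapped onto
$2^\omega$ by a continuous function on $2^\omega$. To pass to $\R$ we use the
following consequence of the Tietze extension theorem.
\begin{description}
\item[(E)] Let $\varphi\colon2^\omega\to\R$ be an embedding and $X\subseteq\R$.
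If a continuous function on $2^\omega$ maps $\varphi^{-1}[X]$ onto $2^\omega$,
then some continuous $f\colon\R\to[0,1]$ maps $X$ onto $[0,1]$.
\end{description}
The irrationals are a union of $\dd=\omega_1$ Cantor sets. If $X\subseteq\R$ has
cardinality $\omega_2$, then so does its trace on one of them, and (E) gives
$(\star)$. This proves Theorem~\ref{main}, apart from
Proposition~\ref{dich}.\qed

\medskip
Corollary~\ref{cichon} follows. Indeed, $\cov(\mu)=\cov(\N)$ for every atomless
Borel probability measure $\mu$. So by Lemma~\ref{sub} every atomless $\nu$
satisfies both $\cov(\nu)\le\non(\M)$ and
$\cov(\nu)\le\max\{\cov(\N),\non(\N)\}$.

\section{Proof of Proposition~\ref{dich} --- reduction to a fusion lemma}

We start by extracting a substitute for norms from a single iterand. Below,
``stationarily many $N$'' refers to countable elementary submodels of
$H(\theta)$, where $\theta$ is a fixed regular cardinal that is large for the
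forcing under discussion. Directed sets are nonempty and directed upward.

\begin{lemma}\label{one}
Let $Q$ be a proper bounding analytic tree forcing with completion $\mathbb A$.
There are upward closed sets $L_s\subseteq\mathbb A$, $s\in\omega^{<\omega}$,
with the following properties.
\begin{enumerate}
\item[(L1)] $L_\emptyset=\mathbb A\setminus\{0\}$, and $L_s$ is the increasing
union of the sets $L_{s^\frown k}$, $k<\omega$.
\item[(L2)] If $C$ is directed and $\bigvee C\in L_s$, then
$C\cap L_s\ne\emptyset$.
\item[(L3)] Let $h\in\omega^\omega$, $k_n\to\infty$ and $c_n\in L_{h\rs k_n}$.
Then there is $T\in Q$ such that $T\le\bigvee e$ for every finite set $e$ of
conditions that satisfies $c_n\le\bigvee e$ for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
First note that for $T\in Q$ and a finite set $e$ of conditions
\begin{equation}\label{cover}
T\le\bigvee e\quad\text{if and only if}\quad T\subseteq\bigcup e.
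\end{equation}
Indeed, if $t\in T\setminus\bigcup e$, then $T^t$ is incompatible with all
members of $e$. Conversely, let $S\subseteq T\subseteq\bigcup e$ with $S\in Q$.
Then some $S^t$ is contained in a member of $e$, since otherwise we could climb
in $S$ and leave the members of $e$ one after another.

Fix a continuous surjection $w\mapsto T_w$ from $\omega^\omega$ onto $Q$. Call
$T$ \emph{tight over $N$} if for every dense $D\subseteq Q$ in $N$ there is a
finite $e\subseteq D\cap N$ with $T\le\bigvee e$. Put $c\in L_s$ if for
stationarily many $N$ there is $w$ such that
\[
w(i)\le s(i)\text{ for all }i<|s|,\qquad T_w\le c,\qquad
T_w\text{ is tight over }N.
\]

(L1) Let $Q,T_0\in N$, and let $T_1\le T_0$ be $N$-generic. List the dense sets
in $N$ as $D_n$, and enumerate each $D_n\cap N$. Below $T_1$ we have a name for
the function that sends $n$ to the least index of a member of $D_n\cap N$ in the
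generic filter. Any extension of $T_1$ that forces a pointwise bound on this
function is tight over $N$. This gives the first assertion. The second holds
because a countable union of nonstationary sets is nonstationary.

(L2) Let $D$ be the dense set of conditions that are below a member of $C$ or are
incompatible with $\bigvee C$. For stationarily many $N\ni D$ we have a witness
$w_N$ for $\bigvee C\in L_s$ and a finite $e_N\subseteq D\cap N$ with
$T_{w_N}\le\bigvee e_N$. By pressing down we may assume that $e_N=e$ is constant.
Let $c\in C$ be above all members of $e$ that are compatible with $\bigvee C$.
Then $T_{w_N}\le c$ for all these $N$, so $c\in L_s$.

(L3) Choose $w_n$ with $T_{w_n}\le c_n$ and $w_n(i)\le h(i)$ for $i<k_n$. Some
subsequence of $\langle w_n\rangle$ converges, say to $w$. If
$T_{w_n}\subseteq\bigcup e$ for all large $n$, then $T_w\subseteq\bigcup e$ by
continuity. By (\ref{cover}), $T=T_w$ works.
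\end{proof}

Now fix a bounding iteration $\PP=\PP_\lambda$, with iterands $\dot Q_\beta$.
Let $\B_\alpha$ be the completion of $\PP_\alpha$, viewed as a complete
subalgebra of $\B=\B_\lambda$. Thus $\B_0=\{0,1\}$. Let $\pi_\alpha(b)$ be the
least element of $\B_\alpha$ above $b$. In $V[G_\beta]$ identify
$\B_{\beta+1}/G_\beta$ with the completion of $Q_\beta$. Fix names
$\dot L^\beta_s$ for the sets given there by Lemma~\ref{one}, and put
\[
\Lambda_{\beta,s}(b)=\bv{\pi_{\beta+1}(b)/\dot G_\beta\in\dot L^\beta_s}
\in\B_\beta\qquad(b\in\B).
\]
The operator $\Lambda_{\beta,s}$ is monotone. It preserves joins of directed
sets by (L2), since projections and quotient maps preserve joins of sets from
$V$. By (L1), $\Lambda_{\beta,\emptyset}=\pi_\beta$, and $\Lambda_{\beta,s}(b)$
is the increasing join of the elements $\Lambda_{\beta,s^\frown k}(b)$. Finally,
$\Lambda_{\beta,s}(a\wedge b)=a\wedge\Lambda_{\beta,s}(b)$ for $a\in\B_\beta$.

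A \emph{promise} is a function $\sigma\colon\lambda\to\omega^{<\omega}$ whose
support $\supp\sigma=\{\beta\colon\sigma(\beta)\ne\emptyset\}$ is finite. The
promise with empty support is denoted by $\emptyset$. A promise $\tau$
\emph{extends} $\sigma$ if $\sigma(\beta)\subseteq\tau(\beta)$ for all $\beta$.
We write $\sigma\rs\gamma$ for the promise that agrees with $\sigma$ below
$\gamma$ and is empty elsewhere. For $\alpha\le\lambda$ define
\[
\Lambda^\alpha_\sigma=\pi_\alpha\circ\Lambda_{\beta_1,\sigma(\beta_1)}\circ
\dots\circ\Lambda_{\beta_k,\sigma(\beta_k)},
\]
where $\beta_1<\dots<\beta_k$ lists $\supp\sigma\setminus\alpha$. Inserting a
projection $\pi_\beta$, $\beta\ge\alpha$, at its place in this composition does
not change it. We call $b$ \emph{$\sigma$-large} if $\Lambda^0_\sigma(b)=1$.
Thus $\emptyset$-large means nonzero. Composing the properties above, we get the
following.
\begin{description}
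\item[(P1)] $\Lambda^\alpha_\sigma$ is monotone and preserves joins of directed
sets. If $\tau$ extends $\sigma$, then
$\Lambda^\alpha_\tau(b)\le\Lambda^\alpha_\sigma(b)\le\pi_\alpha(b)$.
\item[(P2)] If $\alpha\le\gamma$, then
$\Lambda^\alpha_\sigma=\Lambda^\alpha_{\sigma\rs\gamma}\circ\Lambda^\gamma_\sigma$.
Hence $\Lambda^\alpha_\sigma(b)\le\pi_\alpha(\Lambda^\gamma_\sigma(b))$, with
equality if $\supp\sigma$ misses $[\alpha,\gamma)$. Also
$\Lambda^\beta_\sigma=\Lambda_{\beta,\sigma(\beta)}\circ\Lambda^{\beta+1}_\sigma$.
\item[(P3)] $\Lambda^\alpha_\sigma(a\wedge b)=a\wedge\Lambda^\alpha_\sigma(b)$
for $a\in\B_\alpha$.
\item[(P4)] If $b$ is $\sigma$-large and $\beta<\lambda$, then $b$ is
$\tau$-large for some $\tau$ obtained from $\sigma$ by appending one number to
$\sigma(\beta)$.
\item[(P5)] If $b$ is $\sigma$-large and $b\le\bigvee D$, then
$b\wedge\bigvee e$ is $\sigma$-large for some finite $e\subseteq D$.
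\end{description}

Here is the fusion lemma. We defer its proof to Section~5.

\begin{lemma}\label{fusion}
Let $\chi$ be a large regular cardinal, and let $M\prec H(\chi)$ be countable
and contain the iteration and the family of operators $\Lambda_{\beta,s}$.
Suppose that for every $n$ we have $b_n,\sigma_n\in M$, $b_n$ is
$\sigma_n$-large, $b_{n+1}\le b_n$, and $\sigma_{n+1}$ extends $\sigma_n$.
Suppose also that
\begin{enumerate}
\item[(F1)] $|\sigma_n(\beta)|\to\infty$ for every $\beta\in M\cap\lambda$;
\item[(F2)] for every dense $D\subseteq\PP$ in $M$ there are $n$ and a finite
$e\subseteq D$ with $b_n\le\bigvee e$.
\end{enumerate}
Then $\bigwedge_nb_n\ne0$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{dich}]
For a countable $N\prec H(\theta)$ let
\[
g_N=\bigwedge\Bigl\{\bigvee(D\cap N)\colon D\in N\text{ is dense in }\PP\Bigr\}.
\]
A family $\U$ of nonempty clopen subsets of $2^\omega$ is \emph{linked} if any
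two of its members intersect. Call a compact $K\subseteq2^\omega$
\emph{$N$-free} if no linked family $\U\in N$ contains all clopen supersets of
$K$. Call a pair $(b,\sigma)$ \emph{rich} if for stationarily many $N$ there is
an $N$-free $K$ such that
\[
b\wedge g_N\wedge\bv{\dot x\in K}\quad\text{is $\sigma$-large}.
\]
Such a $K$ will be called a \emph{witness at $N$}. If $(b,\sigma)$ is rich, then
$b$ is $\sigma$-large, and the following statements hold.
\begin{description}
\item[(R1)] For each $\beta<\lambda$, the pair $(b,\tau)$ is rich for some
$\tau$ obtained by appending one number to $\sigma(\beta)$.
\item[(R2)] For each dense $D\subseteq\PP$, the pair
$(b\wedge\bigvee e,\sigma)$ is rich for some finite $e\subseteq D$.
\item[(R3)] There are disjoint clopen sets $U_0,U_1$ such that both pairs
$(b\wedge\bv{\dot x\in U_i},\sigma)$ are rich.
\end{description}
For (R1), apply (P4) at each $N$; there are only countably many candidates for
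$\tau$. For (R2), note that $g_N\le\bigvee(D\cap N)$ if $D\in N$. So (P5) gives a
finite $e_N\subseteq D\cap N$ that works at $N$, and we press down.

For (R3), let $\U$ be the family of clopen $U$ such that
$(b\wedge\bv{\dot x\in U},\sigma)$ is rich. For each of the countably many clopen
$U\notin\U$, the set of $N$ at which this pair has a witness is nonstationary.
Choose $N\ni\U$, outside all these sets, at which $(b,\sigma)$ has a witness $K$.
If $U\supseteq K$ is clopen, then $K$ is also a witness at $N$ for
$(b\wedge\bv{\dot x\in U},\sigma)$, so $U\in\U$. Since $K$ is $N$-free, $\U$ is
not linked. This is (R3).

\smallskip
\emph{Case 1: $(p,\emptyset)$ is rich.} Take $M$ as in Lemma~\ref{fusion},
containing $p$, $\dot x$ and the set of rich pairs. List the dense sets in $M$ as
$D_n$, and list $M\cap\lambda$ as $\beta_n$, with each element repeated
infinitely often. For $t\in2^{<\omega}$ we construct rich pairs
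$(b_t,\sigma_t)\in M$ and clopen sets $C_t$ with $b_t\le\bv{\dot x\in C_t}$. Begin
with $(p,\emptyset)$ and $C_\emptyset=2^\omega$. Given $t\in2^n$, apply inside $M$
first (R1) with $\beta_n$, then (R2) with $D_n$, and then (R3). Assign the two
resulting pairs to $t^\frown0$ and $t^\frown1$, and put
$C_{t^\frown0}=C_t\cap U_0$ and $C_{t^\frown1}=C_t\setminus U_0$.

Let $f(x)$ be the unique $y$ such that $x\in C_{y\rs n}$ for all $n$. Then
$f\colon2^\omega\to2^\omega$ is continuous. For each $y\in2^\omega$ the element
$\bigwedge_nb_{y\rs n}\le p$ is nonzero by Lemma~\ref{fusion}, and it forces
$f(\dot x)=y$. So (A) holds.

\smallskip
\emph{Case 2: $(p,\emptyset)$ is not rich.} Choose $N$, containing $\PP$ and
$p$, at which there is no witness. By properness $b=p\wedge g_N\ne0$. Let $I$ be
the proper $\sigma$-ideal of Borel sets $B$ with $b\wedge\bv{\dot x\in B}=0$.
List the linked families in $N$ as $\U_n$, and say that a compact set has
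\emph{type $n$} if all its clopen supersets are in $\U_n$. By the choice of $N$,
every compact set outside $I$ has a type. Two compact sets of the same type
intersect. By (C), every Borel set outside $I$ has a compact subset outside $I$.

Let $\mathcal A_n$ consist of the Borel sets $B$ such that, for every $Z\in I$,
the set $B\setminus Z$ contains a compact set of type $n$. Every Borel
$B\notin I$ belongs to some $\mathcal A_n$. Otherwise choose a counterexample
$Z_n$ for each $n$; then $B\setminus\bigcup_nZ_n$ is outside $I$ and contains no
compact set of any type. Moreover, if $B,B'\in\mathcal A_n$, then
$B\cap B'\notin I$, since otherwise $Z=B\cap B'$ would give two disjoint compact
sets of type $n$. So the algebra of Borel sets modulo $I$ is $\sigma$-linked. In
particular it is ccc, and hence complete.

This algebra is weakly distributive. For let $B\notin I$, and for each $n$ let
$\{B_{n,j}\colon j<\omega\}$ be a Borel partition of $2^\omega$. Since $\PP$ is
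bounding, there are $h\in\omega^\omega$ and a condition below
$b\wedge\bv{\dot x\in B}$ that forces
$\dot x\in\bigcap_n\bigcup_{j\le h(n)}B_{n,j}$. So
$B\cap\bigcap_n\bigcup_{j\le h(n)}B_{n,j}\notin I$.

By (T), $I$ is the null ideal of a Maharam submeasure $\nu$. Then (B) holds for
$\nu$ and any extension $q$ of $p$ that lies below $b$.
\end{proof}

\section{Proof of Lemma~\ref{fusion}}

Put $a^\alpha_n=\Lambda^\alpha_{\sigma_n}(b_n)\in\B_\alpha$. These elements
decrease with $n$, and $a^0_n=1$ and $a^\lambda_n=b_n$. The main point is that
finite joins of conditions can be interpolated between them.

\medskip\noindent
\textbf{Claim.} \emph{For all $\alpha\in M\cap(\lambda+1)$ and $m<\omega$ there
are $n\ge m$ and a finite $e\subseteq\PP_\alpha\cap M$ such that
$a^\alpha_n\le\bigvee e\le a^\alpha_m$.}

\medskip
Let $D$ be the set of $d\in\PP$ such that $d\rs\alpha$ is below $a^\alpha_m$ or
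is incompatible with it. It is dense and belongs to $M$. By (F2) and
elementarity there are $n\ge m$ and a finite $e'\subseteq D\cap M$ with
$b_n\le\bigvee e'$. Then $a^\alpha_n\le a^\alpha_m$ and
$a^\alpha_n\le\pi_\alpha(b_n)\le\bigvee\{d\rs\alpha\colon d\in e'\}$. So
$e=\{d\rs\alpha\colon d\in e',\ d\rs\alpha\le a^\alpha_m\}$ satisfies the Claim.

We now define a condition $q$, trivial outside the countable set $M\cap\lambda$.
By induction on $\alpha\in M\cap(\lambda+1)$ we will ensure that
\begin{equation}\label{ind}
q\rs\alpha\le a^\alpha_m\quad\text{for every }m.
\end{equation}
For $\alpha=\lambda$ this proves the lemma. For $\alpha=0$ there is nothing to do.

Let $\alpha=\beta+1$, so $\beta\in M$. Work in $V[G_\beta]$, where
$q\rs\beta\in G_\beta$, and put $c_n=a^\alpha_n/G_\beta$. By the inductive
hypothesis and (P2), $c_n\in L^\beta_{\sigma_n(\beta)}$ for all $n$. By (F1) we
can apply (L3) with $h=\bigcup_n\sigma_n(\beta)$, and we obtain $T\in Q_\beta$.
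Given $m$, take $n$ and $e$ from the Claim, and let $e^*$ be the set of values of
the names $d(\beta)$, where $d\in e$ and $d\rs\beta\in G_\beta$. Then
$c_{n'}\le\bigvee e^*\le c_m$ for all $n'\ge n$, so $T\le c_m$. Hence
(\ref{ind}) holds if we let $q(\beta)$ be a name for $T$.

Let $\alpha$ be a limit ordinal, and put $\delta=\sup(M\cap\alpha)$. The
condition $q\rs\alpha$ is already defined. Fix $m$, take $n$ and $e$ from the
Claim, and let $G_\alpha$ be a generic filter containing $q\rs\alpha$. For
$\gamma\in M\cap\alpha$, the inductive hypothesis and (P2) give
\[
q\rs\gamma\le a^\gamma_n\le\pi_\gamma(a^\alpha_n)\le
\bigvee\{d\rs\gamma\colon d\in e\}.
\]
Since $e$ is finite, one $d\in e$ satisfies $d\rs\gamma\in G_\alpha$ for
cofinally many $\gamma<\delta$, and hence for all $\gamma<\delta$. The support of
$d$ is contained in $\delta$, because $d\in M$.

It follows that $d\in G_\alpha$. Indeed, suppose that $r\in\PP_\alpha$ forces all
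$d\rs\gamma$, $\gamma<\delta$, into the generic filter. Then for each $\xi$ in
the support of $d$, the condition $r\rs\xi$ forces that $r(\xi)$ and $d(\xi)$ are
compatible. Choosing names for common extensions, we get a condition below $r$
and $d$. So no such $r$ forces $d\notin\dot G_\alpha$.

Since $d\le a^\alpha_m$, we conclude that $a^\alpha_m\in G_\alpha$. This gives
(\ref{ind}), and the proofs of Lemma~\ref{fusion} and Theorem~\ref{main} are
complete.\qed

\section{Proof of Theorem~\ref{zfc}}

\emph{Assume (i).} We use the following fact: if $D$ is a dense $G_\delta$
subset of an interval, then the intersection of fewer than $\dd$ open sets
containing $\Q$ meets $D$. Indeed, $D\setminus\Q$ is nonmeager, so it is not
contained in a $\sigma$-compact set of irrationals. By the theorem of Kechris and
Saint Raymond \cite[21.23]{Ke} it contains a copy of $\omega^\omega$ that is
closed in $\R\setminus\Q$. The complements of the given open sets have
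$\sigma$-compact traces on this copy, so they do not cover it.

Let $Y\subseteq\R^\omega$ be a nonmeager set of cardinality $\non(\M)$ consisting
of sequences with dense range. Let $\mathcal E$ be a family of $\dd$ positive
functions on $\Q\times\omega$ such that every positive function on this set is
pointwise above one of them. A \emph{task} is a triple $(J,y,\varepsilon)$, where
$J$ is an open rational interval, $y\in Y$ and $\varepsilon\in\mathcal E$. By (i)
there are $\dd$ tasks.

Assign a task to each $\alpha<\dd$ in such a way that every task is assigned to
all members of a stationary subset of some regular uncountable cardinal
$\kappa\le\dd$. If $\dd$ is regular, this is done by splitting $\dd$ into $\dd$
stationary sets. If $\dd$ is singular, split $[\mu,\mu^+)$ into $\mu^+$
stationary subsets of $\mu^+$ for each infinite cardinal $\mu<\dd$.

By induction on $\alpha<\dd$ we choose points $x_\alpha$ and open sets
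$O_\alpha\supseteq\Q$. Let $(J,y,\varepsilon)$ be the task of $\alpha$. The set
\[
D_\alpha=\{x\in J\colon(\forall r\in\Q)(\exists k)\ |x-y_k|<\varepsilon(r,k)\}
\]
is a dense $G_\delta$ in $J$. Choose
$x_\alpha\in D_\alpha\cap\bigcap_{\beta<\alpha}O_\beta$. For $r\in\Q$ pick $k_r$
with $|x_\alpha-y_{k_r}|<\varepsilon(r,k_r)$, and put
\[
O_\alpha=\bigcup_{r\in\Q}\bigl(r-\varepsilon(r,k_r),\,r+\varepsilon(r,k_r)\bigr).
\]

We claim that $M=\{x_\alpha\colon\alpha<\dd\}$ is magic. Let $f\ne g$ be
continuous and nowhere constant, and consider the closed set
\[
R=\{(x,z)\in\R^2\colon g(x)=f(z)\text{ or }g(x)=g(z)\}.
\]
The set of $x$ such that $(x,r)\in R$ for some $r\in\Q$ is meager, so the range
of some $y\in Y$ misses it. Choose $\varepsilon\in\mathcal E$ such that, for all
$r$ and $k$, the open square with center $(y_k,r)$ and side $2\varepsilon(r,k)$
misses $R$. Choose $J$ on which $f$ and $g$ never agree. Let $S$ be a stationary
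set assigned to $(J,y,\varepsilon)$. By construction,
\begin{equation}\label{free}
(x_\alpha,x_\beta)\notin R\quad\text{whenever }\alpha\in S\text{ and }
\alpha<\beta<\dd.
\end{equation}
Suppose that $g[M]\subseteq f[M]$. For $\alpha\in S$ choose $\beta(\alpha)$ with
$g(x_\alpha)=f(x_{\beta(\alpha)})$. By (\ref{free}) and the choice of $J$ we have
$\beta(\alpha)<\alpha$. By pressing down, $\beta(\alpha)=\beta(\alpha')$ for some
$\alpha<\alpha'$ in $S$. Then $g(x_\alpha)=g(x_{\alpha'})$, contrary to
(\ref{free}).

\medskip
\emph{Assume (ii).} By Lemma~\ref{sub}(2), $\non(\M)=\cc$. By the first part we
may assume that $\dd<\cc$. Take a maximal disjoint family of positive Borel sets,
each covered by fewer than $\cc$ null sets. It is countable, and $\cc$ has
uncountable cofinality, so the complement of its union is positive. Restricting
$\nu$ to this complement, we may assume that no positive Borel set is covered by
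fewer than $\cc$ null sets. Let $\varepsilon$ be given by (KR).

There is a family of $\dd$ interval partitions of $\omega$ with the following
property (see \cite[Sec.~2.2]{BJ}). For each meager $H\subseteq2^\omega$ there
are a partition $\langle J_n\rangle$ in the family and $t\in2^\omega$ such that
no element of $H$ agrees with $t$ on infinitely many $J_n$. For each partition in
the family and each $n$, split $2^\omega$ into Borel sets $A_{n,s}$,
$s\in2^{J_n}$, of submeasure at least $\varepsilon$. Define
$h\colon2^\omega\to2^\omega$ by $h(z)\rs J_n=s$ for $z\in A_{n,s}$. For $H$ and
$t$ as above, the positive set $\limsup_nA_{n,t\rs J_n}$ is disjoint from
$h^{-1}[H]$.

Compose these maps with the binary expansion maps of $2^\omega$ onto the closed
rational intervals. We get a family $\mathcal H$ of at most $\dd$ Borel maps from
$2^\omega$ to $\R$ such that, for each interval $J$ and each meager
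$H\subseteq\R$, the set $h^{-1}[J\setminus H]$ is positive for some
$h\in\mathcal H$.

List the pairs of distinct continuous nowhere constant functions as
$(f_\alpha,g_\alpha)$, $\alpha<\cc$. Let $Z_\alpha$ be the set of $y$ such that
$(f_\alpha\circ h)^{-1}(y)$ is positive for some $h\in\mathcal H$. Then
$|Z_\alpha|\le\dd$. We choose points $x_\alpha$ so that
\begin{gather*}
g_\alpha(x_\alpha)\notin Z_\alpha\cup\{f_\alpha(x_\beta)\colon\beta\le\alpha\},\\
f_\beta(x_\alpha)\ne g_\beta(x_\beta)\quad\text{for all }\beta<\alpha.
\end{gather*}
At step $\alpha$ the set $Z_\alpha\cup\{f_\alpha(x_\beta)\colon\beta<\alpha\}$
has cardinality less than $\cc$, so it is meager. Its preimage $H$ under
$g_\alpha$ is meager too, because $g_\alpha$ maps nondegenerate intervals onto
nondegenerate intervals. Take an interval $J$ on which $f_\alpha$ and $g_\alpha$
never agree, and $h\in\mathcal H$ such that $h^{-1}[J\setminus H]$ is positive.
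The sets $(f_\beta\circ h)^{-1}(g_\beta(x_\beta))$, $\beta<\alpha$, are null, so
some $z\in h^{-1}[J\setminus H]$ avoids them all. Put $x_\alpha=h(z)$.

The set $M=\{x_\alpha\colon\alpha<\cc\}$ is magic, since
$g_\alpha(x_\alpha)\notin f_\alpha[M]$ for every $\alpha$.\qed

\section{Proof of Theorem~\ref{magic}}

Identify the irrationals with $\X=\prod_{n\ge1}\omega^n$, where the factors are
discrete. The missing ingredient is the following.

\begin{proposition}\label{meager}
Assume CH. Let $\PP$ be a bounding iteration of length $\omega_2$ which forces
that $\non(\M)=\omega_2$ and that $2^\omega\cap V$ is not null. Then in the
extension there is a meager set containing every $x\in\X$ that is $\mu$-generic
over $V$ for some Borel probability measure $\mu\in V$ on $\X$.
\end{proposition}

Let us first derive Theorem~\ref{magic}. Clearly (a) implies (b). By \cite{BC},
(b) implies (c), and by Theorem~\ref{zfc}, (d) implies (a). If
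$\non(\N)=\omega_1$, then by Lemma~\ref{sub}(3) condition (ii) implies CH, and
hence (i). So it remains to show that (c) fails whenever (d) fails.

Assume that (d) fails. Then $\dd=\omega_1$, $\non(\M)=\cc=\omega_2$, and
$\cov(\nu)=\omega_1$ for all exotic $\nu$. If $\cov(\N)=\omega_1$, then $(\star)$
holds by Theorem~\ref{main} and Lemma~\ref{sub}(1). Since nonmeager sets have
cardinality $\cc$, (c) fails.

So let $\non(\N)=\omega_1$, and suppose that no continuous $f\colon\R\to\R$ maps
$X\subseteq\R$ onto $[0,1]$. For each Maharam submeasure $\nu$ fix a set $A$ and
a measure as in Lemma~\ref{sub}(1), together with $\omega_1$ null Borel sets that
cover the complement of $A$. By (I1) and (I2), for almost all $\alpha$, each of
these objects is coded in $V[G_\alpha]$ whenever $\nu$ is. For such $\alpha$, a
real that is generic over $V[G_\alpha]$ for a Maharam submeasure from that model
is also generic for a probability measure from that model.

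Cover $\X$ by the ranges of $\omega_1$ embeddings $\varphi\colon2^\omega\to\X$.
By (E), Lemma~\ref{reflect} applies to each set $\varphi^{-1}[X]$. Push the
resulting measures forward by $\varphi$. We see that, for almost all $\alpha$,
each irrational $x\in X$ is generic over $V[G_\alpha]$ for a probability measure
on $\X$ from $V[G_\alpha]$. For large $\alpha$ the reals of $V[G_\alpha]$ are not
null in $V[G]$. By Lemma~\ref{tail}, the remark after it, and
Proposition~\ref{meager} applied over $V[G_\alpha]$, the set $X$ is meager. So
(c) fails.\qed

\medskip
We turn to Proposition~\ref{meager}, and use the notation of Section~4. Call
$S\subseteq\omega^{<\omega}$ \emph{narrow} if $|S\cap\omega^n|\le3^n$ for all
$n$. Say that $t\in\omega^\omega$ \emph{escapes} a model $W$ if every narrow
$S\in W$ contains only finitely many initial segments of $t$. We will need a
special case of a theorem of Lyons \cite[Thm.~6.2]{Ly}.
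\begin{description}
\item[(Ly)] Let $C\subseteq\omega^\omega$ be compact. Suppose that the sums
$\sum_{u\in S}3^{-|u|}$ are bounded away from $0$, where $S$ ranges over the
finite sets that contain an initial segment of each element of $C$. Keep each
edge of the tree $\omega^{<\omega}$ independently with probability $1/2$, and let
$E$ be the component of the root. Then, with positive probability, $E$ has a
branch in $C$.
\end{description}

\begin{lemma}\label{step}
Let $\PP$ be as in Proposition~\ref{meager}, let $\gamma<\delta<\omega_2$, and
let $\dot t$ be a $\PP_\delta$-name for a function that escapes $V[G_\gamma]$.
Let $\dot x$ be a name for an element of $\X$. Suppose that $b$ is
$\sigma$-large, that $\supp\sigma$ misses $[\gamma,\delta)$, and that $b$ forces
$\dot x(n)=\dot t\rs n$ for infinitely many $n$. Then for every probability
measure $\mu$ on $\X$ and every $\varepsilon>0$ there is an open set $U$ such
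that $\mu(U)<\varepsilon$ and $b\wedge\bv{\dot x\in U}$ is $\sigma$-large.
\end{lemma}

\begin{proof}
In $V$, let $\mathcal E$ be the family of all $E\subseteq\omega^{<\omega}$ with
$\sum_n\mu\{x\colon x(n)\in E\}<\infty$. It is closed under finite unions. For
$E\in\mathcal E$, $u\in\omega^{<\omega}$ and $m\ge1$ put
\begin{align*}
U_m(E)&=\{x\in\X\colon x(n)\in E\text{ for some }n\ge m\},\\
a_E&=\textstyle\bigwedge_m\Lambda^\gamma_\sigma\bigl(b\wedge\bv{\dot x\in U_m(E)}\bigr),\\
b(u,m)&=b\wedge\bv{\dot x(n)=u\rs n\text{ for some }n\text{ with }m\le n\le|u|}.
\end{align*}
It is enough to prove that
\begin{equation}\label{goal}
\Lambda^\delta_\sigma(b)\le\bigvee\{a_E\colon E\in\mathcal E\}.
\end{equation}
Indeed, the right side belongs to $\B_\gamma$, so by (P2) it is then above
$\Lambda^\gamma_\sigma(b)$. The join is directed. So (P1) and (P2) give $E$ with
$\Lambda^0_{\sigma\rs\gamma}(a_E)=1$. Then $b\wedge\bv{\dot x\in U_m(E)}$ is
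$\sigma$-large for every $m$, and $\mu(U_m(E))\to0$.

To prove (\ref{goal}), let $G_\delta$ be a generic filter containing
$\Lambda^\delta_\sigma(b)$, and let $t$ be the value of $\dot t$. In
$V[G_\gamma]$ define the Borel set
\[
Z=\{z\in\omega^\omega\colon(\forall m)(\exists\ell)\
\Lambda^\gamma_\sigma(b(z\rs\ell,m))\in G_\gamma\}.
\]
We claim that $t\in Z$. Fix $m$. The elements
$b_\ell=\bigvee_{u\in\omega^\ell}\bigl(\bv{\dot t\rs\ell=u}\wedge b(u,m)\bigr)$
increase to $b$, so $\Lambda^\delta_\sigma(b_\ell)\in G_\delta$ for some $\ell$.
Let $u=t\rs\ell$. By (P3),
\[
\bv{\dot t\rs\ell=u}\wedge\Lambda^\delta_\sigma(b_\ell)\le
\Lambda^\delta_\sigma(b(u,m)).
\]
So the right side is in $G_\delta$, and its projection
$\Lambda^\gamma_\sigma(b(u,m))$ is in $G_\gamma$. This proves the claim.

By (C), $t$ belongs to a compact $C\subseteq Z$ coded in $V[G_\gamma]$. In that
model $C$ satisfies the hypothesis of (Ly). Otherwise take finite sets $S_j$ as
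there, with sums less than $2^{-j-1}$. Their union is narrow and contains
infinitely many initial segments of $t$, which is impossible.

Work in $V[G_\gamma]$. A node of length $n$ belongs to the random tree $E$ with
probability $2^{-n}$. So $\sum_n\mu\{x\colon x(n)\in E\}$ has finite expectation.
Hence, with positive probability, this sum is finite and $E$ has a branch in $C$.
The edge configurations that lie in $V$ form a nonnull set, which is closed under
finite changes. By the zero-one law it has full outer measure. So there is a tree
$E\in\mathcal E$ with a branch $z\in C\subseteq Z$. For all $\ell$ and $m$ we have
$b(z\rs\ell,m)\le b\wedge\bv{\dot x\in U_m(E)}$. By the definition of $Z$, it
follows that $a_E\in G_\gamma$. This proves (\ref{goal}).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{meager}]
We first check that, in the extension, for every $\gamma<\omega_2$ some $t$
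escapes $V[G_\gamma]$. Split $\omega$ into intervals $J_n$ of length $3^{n+1}$,
and fix bijections $\iota_n\colon\omega\to\omega^{J_n}$. For a narrow $S$, let
$\langle s_j\colon j\in J_n\rangle$ include all last entries of members of
$S\cap\omega^{n+1}$, and put $g_S(j)=\iota_n(s_j)(j)$ for $j\in J_n$. Since
$\non(\M)>\omega_1$, some $g$ is eventually different from $g_S$ for all narrow
$S\in V[G_\gamma]$ \cite[Sec.~2.4]{BJ}. Then $t(n)=\iota_n^{-1}(g\rs J_n)$ is as
required.

By (I2) and the $\omega_2$-cc we can now choose, in $V$, ordinals
$\delta_0<\delta_1<\cdots$ below $\omega_2$ and $\PP_{\delta_{k+1}}$-names
$\dot t_k$ for functions that escape $V[G_{\delta_k}]$. In the extension the set
\[
H=\{x\in\X\colon(\exists k)(\forall^\infty n)\ x(n)\ne t_k\rs n\}
\]
is meager. Suppose, towards a contradiction, that $\mu\in V$ and that some $p$
forces that $\dot x$ is $\mu$-generic over $V$ and is not in $H$.

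Take $M$ as in Lemma~\ref{fusion}, containing all these objects. Starting from
$(p,\emptyset)$, construct pairs $(b_n,\sigma_n)\in M$ as in that lemma, using
(P4) for (F1) and (P5) for (F2). At step $n$ make one further extension. The
current promise has finite support, so it misses some interval
$[\delta_k,\delta_{k+1})$. By Lemma~\ref{step}, applied inside $M$, we can
therefore arrange that $b_{n+1}\le\bv{\dot x\in U_n}$ for an open set $U_n$ with
$\mu(U_n)<2^{-n}$.

By Lemma~\ref{fusion}, $\bigwedge_nb_n$ is a nonzero element below $p$. It forces
$\dot x$ into $\bigcap_nU_n$, a $\mu$-null set coded in $V$. This contradiction
finishes the proof.
\end{proof}

\end{document}
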